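# The Exact Least Effort for Containing a Worm in the Hyperbolic Model of the Internet

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Gorman, Kulkarni, Schintler and Stough asked how few autonomous systems must be protected to keep the worst-case worm outbreak small, and proposed protecting the most connected ones. This paper solves their problem asymptotically in the positive-temperature hyperbolic model of the autonomous system map. On a network of size $n$, the least number of protected nodes that confines every outbreak to $s$ nodes is $(\Lambda+o(1))\,n(s/\theta)^{\zeta-1}$ whenever $1\ll s\ll n$. Here $\theta$ is the density of the giant component, and the minimum is over all sets of nodes. The exponent $\zeta$ is explicit. The constant $\Lambda$ has a closed form in one regime and is the value of a deterministic variational problem in the other. Only the line between the regimes is excluded. Protecting the hubs is far from optimal: for all but the largest targets it needs $n/(\log s)^{O(1)}$ nodes.

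## INTRODUCTION

Gorman et al. (1) simulated worms on a map of 11,955 autonomous systems (AS). Their strong worm infects every node it can reach without passing through a protected node, and they measure effort by the number of nodes protected. About 275 hubs contained this worm, whereas 500 random nodes did not. That experiment compares two strategies. It does not determine the least effort, or say how close the hubs come to it.

For a graph $G$, let $D(G,s)$ be the smallest number of nodes whose removal leaves no component with more than $s$ nodes. This is the least effort needed to hold the strong worm to $s$ infections from any starting point. We determine $D(G,s)$ up to a factor $1+o(1)$ in a model fitted to the AS map, describe a strategy that attains it, and compare that strategy with hub protection.

## THE GEOMETRY OF THE AS MAP

In the hyperbolic model (2), each node has a weight and a position on a circle, and heavy or nearby nodes are more likely to be linked. Boguñá, Papadopoulos and Krioukov (3) fitted this model to the AS map, whose degree exponent is about 2.1, using temperature 0.69. In its circle form the model is a one-dimensional geometric inhomogeneous random graph (4). The positions matter for containment because they record which groups of systems are only weakly tied to one another.

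## DISMANTLING AND SEPARATORS OF COMPLEX NETWORKS

Computing $D(G,s)$ is now called network dismantling. Janson and Thomason (5) related it to decycling in sparse random graphs, and Braunstein et al. (6) predicted its value by the cavity method. For arbitrary graphs, Lee (7) gave an $O(\log s)$ approximation that may exceed the size bound by a constant factor. Ren et al. (8) partition a network and then cover the crossing edges. Osat et al. (9) do so with slices of a hyperbolic embedding and evaluate the method empirically. Our strategy belongs to this family.

The closest rigorous results concern orders of magnitude. Bläsius, Friedrich and Krohmer (10) found vertex separators of optimal order at temperature zero, and gave an upper bound at positive temperature. Bringmann, Keusch and Lengler (4) found sublinear edge separators, and Kiwi and Mitsche (11) estimated edge bisections at temperature zero. The exponent $\zeta$ below was identified by Jorritsma, Komjáthy and Mitsche (12), for whom it describes the boundary of a box and the decay of finite clusters.

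The new results here are a lower bound against every protection set at positive temperature, and the leading constant at which it meets the upper bound.

## METHODOLOGY

### The model

Fix $\beta\in(1,2)$ and $\alpha>1$ with $\alpha\ne\beta$. Let $h:(0,\infty)\to(0,1]$ be nondecreasing, with $h(t)/t^\alpha\to\kappa\in(0,\infty)$ as $t\to0$. Then $h(t)$ is within constant factors of $\min(1,t^\alpha)$.

The nodes of $G_n$ form a unit-rate Poisson process on a circle of length $n$. They have independent weights with $\mathbb P(W>w)=w^{-\beta}$ for $w\ge1$. Nodes of weights $w,w'$ at distance $d$ are joined independently with probability $h(ww'/d)$. The degree exponent is $\beta+1$ and the temperature is $1/\alpha$. The function used in (3) has the form $h(t)=\kappa t^\alpha/(1+\kappa t^\alpha)$.

We call $\alpha>\beta$ the **hub regime** and $\alpha<\beta$ the **link regime**. Put

$$\chi=\frac{\alpha-1}{\alpha+(\alpha-\beta)_+},\qquad \omega(t)=t^\chi,\qquad 
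\zeta=1-\chi\min(\alpha,\beta)=\begin{cases}\dfrac{\alpha(2-\beta)}{2\alpha-\beta},&\alpha>\beta,\\[2mm] 2-\alpha,&\alpha<\beta.\end{cases}$$

In both regimes $0<\zeta<1$.

Let $G$ be the same model on the real line. Let $V_k$ be the set of its nodes in components of size greater than $k$, and $V_\infty$ the set in infinite components. Their densities are $\theta_k\downarrow\theta$. In the link regime put $\sigma=\mathbb E[w_o^\alpha\mathbf 1\{o\in V_\infty\}]$, where $o$ is a node of random weight added at the origin.

### The cost of a plan

A **plan** $P$ on $[0,M]$ with capacity $m$ is a partition into finitely many **zones**, each a finite union of intervals of total length at most $m$. For $\rho\ge0$ set

$$k_\rho(x,x')=\kappa\max(|x-x'|,\rho)^{-\alpha}\,\mathbf 1\{x,x'\text{ lie in different zones}\}.$$

In the link regime define $\mathcal E_\rho(P)=\frac{\sigma^2}{2}\iint k_\rho$. In the hub regime put

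$$\gamma=\beta/\alpha,\qquad b=\frac{\gamma}{1-\gamma},\qquad \Gamma_0=\Gamma(1-\gamma),\qquad c_0=(1-\gamma)\Gamma_0(\gamma\Gamma_0)^b,$$

and define

$$\mathcal E_\rho(P)=\inf_z\left\{\frac12\iint k_\rho(x,x')z(x)z(x')\,dx\,dx'+c_0\int z(x)^{-b}dx\right\},\tag{E1}$$

where $z$ ranges over bounded positive measurable functions.

Let $e_\rho(M,m)$ be the infimum of $\mathcal E_\rho(P)$ over plans, and write $e=e_0$. Restricting a plan to two subintervals shows that $e(M,1)$ is superadditive in $M$. Hence

$$\Lambda=\lim_{M\to\infty}\frac{e(M,1)}M=\sup_M\frac{e(M,1)}M$$

exists. Rescaling $x$ by $m$, and $z$ by $m^{(\alpha-1)/(b+2)}$ in the hub regime, gives $e(M,m)=m^\zeta e(M/m,1)$. Therefore

$$e(M,m)/M\to m^{\zeta-1}\Lambda\qquad(M\to\infty).\tag{E2}$$

### Results

**Theorem 1 (least effort).** *We have $\theta>0$ and $0<\Lambda<\infty$. If $s\to\infty$ and $s/n\to0$, then*

$$\frac{D(G_n,s)}{n\,(s/\theta)^{\zeta-1}}\longrightarrow\Lambda\quad\text{in probability}.$$

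*In the link regime, $\Lambda=\dfrac{\kappa\sigma^2}{(\alpha-1)(2-\alpha)}$.*

**Theorem 2 (hub protection).** *There is $c>0$ with the following property. If $s\to\infty$ and $s(\log s)^{4/(2-\beta)}\le n$, then with high probability protecting the $cn(\log s)^{-2\beta/(2-\beta)}$ nodes of highest degree leaves a component larger than $s$.*

Throughout, $L=s/\theta$, and "whp" means with probability tending to one. We use the Mecke formula and the spatial ergodic theorem for Poisson processes without further comment. Most of the work concerns

$$D_M=D(G[0,ML],s)$$

for fixed $M\ge3$ and $L\to\infty$. Plans are applied to $[0,ML]$ by dilation.

## ZONE PROTECTION ALGORITHM

The strategy uses the positions and weights of the nodes. Its constants $M,k,K$ are large, and $\rho$ is small.

1. Divide the circle into arcs of length $ML$ and one shorter arc.
2. Divide each arc into zones, using a nearly optimal plan of capacity slightly below 1.
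3. Use Lemma 4 to cover all edges between arcs, and all edges between zones that are shorter than $\rho L$.
4. In the hub regime, protect a minimum vertex cover of the other edges between zones.
5. In the link regime, protect one end of each of those edges, except for edges that only attach a small pendant cluster. Proposition 7 gives the rule in terms of $k$ and $K$.
6. If an arc still has a component larger than $s$, divide that arc into intervals of length at most $s/4$. Apply Lemma 4, and protect every node of any interval holding more than $s$ nodes.

## LOCAL CONNECTIVITY AND FIREBREAKS

Let $I$ be an interval of length $N$. If its nodes of weight at least $\sqrt N$ number at least $\log N$ and lie in one component of $G[I]$, call that component $S(I)$. Otherwise put $S(I)=\emptyset$. The next lemma is a form of the law of large numbers for the giant component; compare (12).

**Lemma 3.** *We have $\theta>0$ and $\mathbb E|S(I)\,\triangle\,(V_\infty\cap I)|=o(N)$.*

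*Proof.* The number of nodes of weight at least $\sqrt N$ is Poisson with mean $N^{1-\beta/2}$. Any two of them are adjacent with probability at least $h(1)$. So $S(I)\neq\emptyset$ whp.

Fix $a>1$ with $a\beta<2$. Consider a node of weight $w\le\sqrt N$, with all heavier nodes unexposed. Looking within distance $w^2$, we see that it has a neighbor in $I$ of weight above $w^a$, except with probability at most $\exp(-h(1)w^{2-a\beta})$. Move to the lightest such neighbor, which leaves heavier nodes unexposed, and repeat. This climb reaches weight $\sqrt N$ except with probability

$$\eta(w)=\sum_{j\ge0}\exp\big(-h(1)w^{a^j(2-a\beta)}\big),$$

and $\eta(w)\to0$ as $w\to\infty$. On the whole line the climb continues forever with probability at least $1-\eta(w)$. Thus $\theta>0$.

Fix $K$. An infinite component of the subgraph on weights at most $K$ meets infinitely many unit intervals. Each of these independently contains a neighbor of weight above $K$, with probability bounded below. So almost surely every infinite component of $G$ has a node of weight above $K$.

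Add a node to $I$ at distance at least $\sqrt N$ from its ends. With probability at least $\theta-o(1)$, its component in $G[I]$ has a node of weight above $K$. Expose nodes in increasing order of weight until this first happens. The last node exposed is in the component and has weight above $K$, so we can climb from it. The added node therefore lies in $S(I)$ with probability at least $\theta-\eta(K)-o(1)$. Hence $\mathbb E|S(I)|\ge(\theta-o(1))N$.

For fixed $k$ and large $N$, both $S(I)$ and $V_\infty\cap I$ lie in $V_k\cap I$, whose expected size is $\theta_kN$. Let $k\to\infty$. ∎

An edge **crosses** a set $Z$ if the shortest arc between its ends meets $Z$. The following cover protects heavy nodes near the cut, as in (10).

**Lemma 4.** *Let $Z$ consist of $B$ points of the line or circle. The crossing edges with both ends within distance $\ell$ of $Z$ can be covered by $Y$ nodes, where*

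$$\mathbb EY\le CB\ell^\zeta,\qquad \mathbb EY^2\le C(1+B\ell^\zeta)^2.$$

*Proof.* Protect a node at distance $t\le\ell$ from $Z$ if its weight exceeds $\omega(t)$. The density of these nodes is at most $t^{\zeta-1}$. Then protect one end of each of the $Q$ edges still uncovered.

Take an unprotected node of weight $w$ at distance $t$. An uncovered edge from it has length $r\ge t$, and its other end has weight at most $\omega(r)$. The expected number of such edges is at most

$$Cw^\alpha\int_t^\infty r^{-\alpha}\omega(r)^{(\alpha-\beta)_+}dr\le C\big(w/\omega(t)\big)^\alpha\le C.$$

Averaging the middle expression over $w\le\omega(t)$ gives at most $Ct^{\zeta-1}$. Integration over $t$ bounds $\mathbb EY$. The variance of $Q$ is $\mathbb EQ$ plus the integral of the squared expected degree, so it is at most $C\,\mathbb EQ$. The number of nodes protected at the first step is Poisson. This bounds $\mathbb EY^2$. ∎

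An interval of length $s/4$ holds more than $s$ nodes with exponentially small probability. Applying step 6 of the algorithm therefore gives, for large $L$,

$$(\mathbb ED_M^2)^{1/2}\le CML^\zeta,\tag{E3}$$

with $C$ independent of $M$.

## THE EFFORT OF ZONE PROTECTION

Fix $\rho>0$. Form $G^\rho\subseteq G$ by independent thinning, so that the edge probability becomes $h(ww'/\max(d,\rho L))$. No edge of length at least $\rho L$ is lost. For a plan $P$, let $H_P$ consist of the edges of $G^\rho$ between different zones. Write $\operatorname{vc}$ for the vertex cover number.

In the hub regime give each node the scaled weight $y=(w/\omega(L))^\alpha$. Let $H_P^{y_0}$ be the subgraph of $H_P$ on the nodes with $y\ge y_0$.

The next proof uses the leaf-removal recursion of Karp and Sipser (13), together with correlation decay as in (14). Its main point is that the heavy tail makes this recursion a contraction at every edge density.

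**Lemma 5.** *In the hub regime, for every fixed plan of capacity less than $M$,*

$$\mathbb E\operatorname{vc}(H_P)=(\mathcal E_\rho(P)+o(1))L^\zeta.$$

*For fixed $y_0\in(0,1)$, whp $\operatorname{vc}(H_P^{y_0})\ge(\mathcal E_\rho(P)-Cy_0^c)L^\zeta$, where $c,C>0$ do not depend on $P$ or $y_0$.*

*Proof.* Divide positions by $L$. We have $L\omega(L)^{-\beta}=L^\zeta$ and $(\omega(L)^2/L)^\alpha=L^{-\zeta}$. So the nodes have intensity $L^\zeta\gamma y^{-\gamma-1}dy\,dx$ on $y\ge\omega(L)^{-\alpha}$. For bounded $y,y'$, the edge probability is uniformly

$$(1+o(1))\,L^{-\zeta}yy'k_\rho(x,x').$$

Discard the nodes with $y>R$, and keep each other node with probability $\lambda\in(0,1]$. Let $f(\lambda)L^\zeta$ be the expected vertex cover number of the result. Call an added node **needed** if adding it raises the vertex cover number. Differentiating with respect to the Poisson intensity gives

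$$f'(\lambda)=\int_0^M\!\!\int_{\omega(L)^{-\alpha}}^R\mathbb P\big((x,y)\text{ is needed}\big)\,\gamma y^{-\gamma-1}dy\,dx.\tag{E4}$$

A needed node has a neighbor, so the probability is at most $Cy$. This permits dominated convergence.

*The local recursion.* The neighborhood of the added node converges to a Poisson branching tree. In it, the children of $(x,y)$ have the finite intensity $\lambda yk_\rho(x,x')\gamma y'^{-\gamma}dy'dx'$ on $y'\le R$. Indeed, the offspring intensities converge in total variation, and each extra edge between explored nodes has probability $O(L^{-\zeta})$.

The root of a finite tree is needed exactly when some child is not needed in its own subtree. Suppose a child $(x',y')$ is not needed with probability $e^{-y'\varphi(x')}$. Then the corresponding probability for its parent is $e^{-y\Phi\varphi(x)}$, where

$$\Phi\varphi(x)=\lambda\int k_\rho(x,x')\,g_R(\varphi(x'))\,dx',\qquad g_R(u)=\int_0^R\gamma y^{-\gamma}e^{-yu}dy.$$

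For $a\ge1$, a change of variables gives

$$a^{\gamma-1}g_R(u)\le g_R(au)\le g_R(u).$$

The row integrals of $k_\rho$ are bounded above and away from zero. So $\Phi$ contracts the metric $\|\log\varphi-\log\psi\|_\infty$ by the factor $1-\gamma$, on functions bounded above and away from zero. It has a unique fixed point $\varphi_{\lambda,R}$ there, and $\Phi^t0\to\varphi_{\lambda,R}$.

Suppose the ball of radius $t$ around the added node induces a tree. A maximum independent set is obtained by choosing its part outside the ball, which forbids some nodes at depth $t$, and then optimizing inside. If the root has the same status for every forbidden set, that is also its status in the whole graph. By monotonicity it suffices to compare forbidding no nodes with forbidding all of them. These two statuses are ordered, and their laws are given by $\Phi^t0$ and $\Phi^{t-1}0$. They therefore differ with probability tending to zero as $t\to\infty$. It follows that the probability in (E4) tends to $1-e^{-y\varphi_{\lambda,R}(x)}$.

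*Removing the truncation.* The contraction also holds for $R=\infty$, where $g_\infty(u)=\gamma\Gamma_0u^{\gamma-1}$. Write $\varphi=\varphi_{1,\infty}$. Homogeneity gives $\varphi_{\lambda,\infty}=\lambda^{1/(2-\gamma)}\varphi$.

The functions $g_R$ converge to $g_\infty$ uniformly on compact subsets of $(0,\infty)$. The contraction then gives $\varphi_{\lambda,R}\to\varphi_{\lambda,\infty}$, uniformly for $\lambda\ge\lambda_0>0$. Also $f(\lambda_0)\le C\lambda_0$ uniformly in $R$: take all nodes with $y>1$ and one end of each remaining edge. Restoring the nodes with $y>R$ adds at most $MR^{-\gamma}$ to $f(1)$.

Now integrate (E4), using $\int_0^\infty(1-e^{-yu})\gamma y^{-\gamma-1}dy=\Gamma_0u^\gamma$. Letting $L\to\infty$, $R\to\infty$ and $\lambda_0\to0$ in turn gives

$$\frac{\mathbb E\operatorname{vc}(H_P)}{L^\zeta}\to\Gamma_0\int_0^1\lambda^{\gamma/(2-\gamma)}d\lambda\int\varphi^\gamma=\Big(1-\frac\gamma2\Big)\Gamma_0\int\varphi^\gamma.\tag{E5}$$

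*Identifying the limit.* Put $z=\gamma\Gamma_0\varphi^{\gamma-1}$. Then

$$\int k_\rho(x,x')z(x')dx'=\varphi(x)=bc_0z(x)^{-b-1}.$$

So $z$ is a stationary point of the functional in (E1). That functional is convex in $\log z$, so $z$ is a minimizer. Substitution shows that its value is the right side of (E5).

*The second claim.* A cover of $H_P^{y_0}$ extends to a cover of $H_P$ by adding all nodes with $y>R$ and one end of each edge still uncovered. The expected number added is at most $(MR^{-\gamma}+C(y_0R)^{1-\gamma})L^\zeta$. Take $R=y_0^{-1/2}$.

The graph $H_P^{y_0}$ has a Poisson number of nodes with mean $O(L^\zeta)$. Changing one node and its edges changes the vertex cover number by at most one. Vertex exposure gives variance $O(L^\zeta)$, and Chebyshev's inequality finishes the proof. ∎

We next show that the cutoff $\rho$ cannot be exploited by plans with very fine zones.

**Lemma 6.** *In both regimes, if $m<m'$ then $e(M,m')\le e_*:=\sup_{\rho>0}e_\rho(M,m)$.*

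*Proof.* Assume $e_*<\infty$, and consider first the hub regime. Fix a small $\varepsilon$, then a large $A$, then a large integer $J$. Put $\rho=M4^{-2J}$. Choose a plan of capacity $m$ and a function $z$ whose value in (E1) is at most $e_*+\varepsilon$. Merging zones cannot increase the value, so we may assume there are at most $2M/m+1$ zones.

The ranges $[r,4r)$, for $r=M4^{-j}$ and $J<j\le2J$, are disjoint. Choose one for which the pairs at distance in $[r,4r)$ contribute at most $(e_*+\varepsilon)/J$.

Divide $[0,M]$ into intervals of length $r$, and sample an independent uniform point in each. Give the whole of interval $i$ the zone and the value $z_i$ of its sample point. Each zone's length keeps its mean and has variance at most $Mr$. So the new plan has capacity $m'$ with probability tending to one as $J\to\infty$.

Let $T$ be the value of (E1) at the new plan and function, with no cutoff, but counting only pairs at distance at least $Ar$ in the double integral. Replacing two points by their samples changes their distance by at most $2r$. Hence

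$$\mathbb ET\le(1+2/A)^\alpha(e_*+\varepsilon).$$

Let $B$ be the number of zone boundaries in the new plan. If intervals $i$ and $i+1$ lie in different zones, one of them differs from interval $i+3$, or from interval $i-2$ near the right end. So $B$ is at most a constant times the number of pairs $(i,j)$ in different zones with $|i-j|\in\{2,3\}$. For each such pair, the arithmetic-geometric mean inequality gives

$$r^\zeta\le\big(z_iz_jr^{2-\alpha}\big)^{b/(b+2)}\big(rz_i^{-b}+rz_j^{-b}\big)^{2/(b+2)}.$$

Over these pairs, the first bracket has expected sum $O(1/J)$ and the second has expected sum $O(1)$. Hölder's inequality gives $\mathbb E[Br^\zeta]=O(J^{-b/(b+2)})$.

Finally, at each point whose distance $t$ from the nearest boundary is below $Ar$, replace $z$ by $\min(z,t^{(\alpha-1)/(b+2)})$. This raises the second term of (E1) by at most $CB\int_0^{Ar}t^{\zeta-1}dt$. Two points in different zones at distance $t<Ar$ are both within $t$ of a boundary between them. Such pairs therefore contribute at most

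$$CB\int_0^{Ar}t^{\,1-\alpha+2(\alpha-1)/(b+2)}dt=CB\int_0^{Ar}t^{\zeta-1}dt.$$

The new plan thus has $\mathcal E_0\le T+CA^\zeta Br^\zeta$. Condition on its capacity being at most $m'$, and let $J\to\infty$, $A\to\infty$ and $\varepsilon\to0$.

In the link regime use the same sampling with $z\equiv\sigma$ and no second term. Since $\zeta=2-\alpha$, we get $\mathbb E[Br^\zeta]=O(1/J)$ directly. The pairs closer than $Ar$ contribute at most $CB(Ar)^\zeta$ with no change to $z$. ∎

**Proposition 7.** *For $m<1$, $\limsup_{L\to\infty}\mathbb ED_M/L^\zeta\le e(M,m)$.*

*Proof.* Fix a plan $P$ of capacity $m$ with $B$ boundaries. Choose $k$ with $m\theta_k<\theta$. Whp each zone contains at most $(m\theta_k+o(1))L$ nodes of $V_k$, which is below $s$ by a positive multiple of $L$. Cover the edges between zones that are shorter than $\rho L$ by Lemma 4, at expected cost at most $CB\rho^\zeta L^\zeta$.

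In the hub regime, also protect a minimum vertex cover of $H_P$. By Lemma 5 its expected size is at most $(\mathcal E_0(P)+o(1))L^\zeta$. Every remaining component lies in one zone, and lies in $V_k$ if it has more than $k$ nodes. So whp all components have size at most $s$.

In the link regime, call an edge **long** if it joins different zones and has length at least $\rho L$. Call it **light** if both ends have weight at most $K$. Call a component of the graph induced on a zone **small** if it has at most $k$ nodes. Protect one end of each long edge of the following three kinds.

- *It is not light.* The expected number is at most $C\,\mathbb E[W^\alpha\mathbf 1\{W>K\}]L^\zeta$, where $C$ depends on $M$ and $\rho$.
- *It is light and neither end is in a small component.* Distinct zones induce independent graphs, so the expected number is at most $((\sigma^{(k)}/\sigma)^2\mathcal E_0(P)+o(1))L^\zeta$. Here $\sigma^{(k)}=\mathbb E[w_o^\alpha\mathbf 1\{o\in V_k\}]$, which decreases to $\sigma$.
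- *It is light and shares a small component with another light long edge.* The expected number is $O(L\cdot L^{2(1-\alpha)})=o(L^\zeta)$.

Each remaining edge between zones attaches a pendant small component. Whp these add only $o(L)$ nodes in total, so all components again have size at most $s$.

In either regime, (E3) shows that the failure event contributes $o(L^\zeta)$ to $\mathbb ED_M$. Let $K,k\to\infty$, then $\rho\to0$, and take the infimum over $P$. ∎

## THE LIMITS OF ARBITRARY PROTECTION

A protection set need not respect the geometry. We show that any cheap set nevertheless defines a plan, and must pay for that plan. We use a standard expansion argument; see (15).

**Lemma 8.** *Let $F$ have $q$ nodes, and put $a=\varepsilon q/5$ with $0<\varepsilon<1$. Suppose any two disjoint sets of size at least $a$ are joined by an edge. Then there is a set $U$, with $|U|<a$, such that the following holds whenever $|Y|\le a$. One component of $F-Y$ misses fewer than $a$ nodes of $F-Y$, and at most $\varepsilon|Y|$ of the missed nodes lie outside $U$.*

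*Proof.* Write $\partial U$ for the set of outside neighbors of $U$. Choose a largest $U$ with $|U|\le2a$ and $|\partial U|\le|U|/\varepsilon$. At least $a$ nodes lie outside $U\cup\partial U$, so $|U|<a$.

Some component of $F-Y$ has at least $a$ nodes. Otherwise the components could be grouped into two unjoined sets of size at least $a$. The set $T$ of nodes in the other components therefore has $|T|<a$, and $\partial T\subseteq Y$. If $|T\setminus U|>\varepsilon|Y|$, then $U\cup T$ contradicts the choice of $U$. ∎

**Proposition 9.** *For $1<m<M$ and $\rho>0$, $\liminf_{L\to\infty}\mathbb ED_M/L^\zeta\ge e_\rho(M,m)$.*

*Proof.* First fix a truncation: a small $y_0$ in the hub regime, or a large $K$ in the link regime. In the latter put $\sigma_K=\mathbb E[w_o^\alpha\mathbf 1\{w_o\le K,\ o\in V_\infty\}]$. Then choose, in this order, a small $\varepsilon$, a large $A$, and a small $\delta$ with $M/\delta$ an integer. Constants $c,C$ do not depend on $\varepsilon,A,\delta$.

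**Step 1: cells.** Divide $[0,ML]$ into **blocks** of length $\ell=\delta L$. Divide each block into $q=\lceil\ell^\zeta/A\rceil$ **cells** of length $N=\ell/q$. Put

$$\mu=NL^{\zeta-1}\sim A\delta^{1-\zeta}.$$

The choice of $\delta$ makes $\mu$ as small as we wish.

In the hub regime, call the nodes with $y\ge y_0$ **terminals**, and leave them unexposed until Step 3. A cell contains $y_0^{-\gamma}\mu$ terminals on average. In both regimes, let $S_c$ be the set of Lemma 3 for the exposed graph in cell $c$.

Call a cell **good** if $(1-\varepsilon)\theta N\le|S_c|\le2N$ and, in addition:

- in the hub regime, $S_c$ has a node of weight at least $(\varepsilon N)^{1/\beta}$;
- in the link regime, $\sum_{v\in S_c,\,w_v\le K}w_v^\alpha\ge(1-\varepsilon)\sigma_KN$.

By Lemma 3 and the ergodic theorem, a cell fails to be good with probability at most $e^{-1/\varepsilon}+C\mu+o(1)<\varepsilon/2$. Cells are independent, so whp every block has at least $(1-\varepsilon)q$ good cells.

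**Step 2: connections within a block.** Join two good cells $c,c'$ of a block if an edge joins $S_c$ to $S_{c'}$. Given the graphs inside the cells, these events are independent and have probability at least $p$, where

$$p=c\big((\varepsilon N)^{2/\beta}/\ell\big)^\alpha\sim c(\varepsilon A)^{2/\gamma}\ell^{-\zeta}\quad\text{(hub regime)},$$

$$p=cN^2\ell^{-\alpha}\sim cA^2\ell^{-\zeta}\quad\text{(link regime)}.$$

In both cases a large $A$ makes $pq\varepsilon^2$ as large as required. A union bound over at most $4^q$ pairs of sets shows that whp the graph of good cells in every block satisfies Lemma 8. Fix its set $U$ and its number $a$, noting that $a\ge\varepsilon q/10$.

**Step 3: terminals.** In the hub regime, now expose the terminals and their edges. A terminal has weight above $\sqrt N$. In a good cell it is adjacent, with probability at least $h(1)$, to each of at least $\log N$ nodes of $S_c$. So it has a neighbor in $S_c$ with probability $1-o(1)$.

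In the link regime, expose the edges of $G^\rho$ between different blocks. Let $H$ consist of those whose ends both have weight at most $K$ and both lie in sets $S_c$ of good cells. The **terminals** are the ends of these edges, counted with multiplicity.

Condition on Steps 1 and 2. In both regimes the number of terminals in a cell has mean at most $C\mu$, and the number of pairs of them has mean at most $C\mu^2$.

Call a terminal **regular** if it is the only terminal in its cell, the cell is good and outside $U$, and the terminal lies in or is adjacent to $S_c$. There are $ML^\zeta/\mu$ cells, so the expected number of irregular terminals is at most $C(\varepsilon+\mu+o(1))L^\zeta$. With probability at least $1-C\sqrt\varepsilon-o(1)$, at most $\sqrt\varepsilon L^\zeta$ terminals are irregular. Also, whp every block has at most $C\delta L^\zeta$ terminals.

**Step 4: the plan of a protection set.** Assume all these events. Let $X$ be any set that leaves no component larger than $s$, and suppose $|X|\le e_\rho(M,m)L^\zeta$.

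Call a block **sound** if it contains at most $a$ nodes of $X$. In a sound block apply Lemma 8, taking for $Y$ the good cells that contain a node of $X$. The union of the sets $S_c$ over the large component is the **bulk** of the block. It avoids $X$, is connected, and has at least

$$(1-\varepsilon)^3\theta\ell\ge(1-3\varepsilon)\delta s$$

nodes.

Put two sound blocks in the same zone if their bulks lie in the same remaining component. Give each unsound block its own zone. A component has at most $s$ nodes, so this defines a plan $P$ of capacity $1/(1-3\varepsilon)\le m$.

Call a terminal **lost** if it is irregular, lies in an unsound block, or lies in a cell that does not contribute to the bulk. There are at most $CA/(\varepsilon\delta^\zeta)$ unsound blocks. They hold at most $C\mu L^\zeta/\varepsilon\le\sqrt\varepsilon L^\zeta$ terminals. Regular terminals occupy distinct good cells outside $U$. By Lemma 8, a sound block therefore loses at most $(1+\varepsilon)|Y|$ of them. In total,

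$$\#\{\text{lost terminals}\}\le(1+\varepsilon)|X|+2\sqrt\varepsilon L^\zeta.\tag{E6}$$

A terminal that is not lost is unprotected and connected to the bulk of its block. Hence every edge between terminals in different zones has a lost end.

**Step 5: paying for the plan.** The number of plans made of whole blocks does not depend on $L$. The estimates below thus hold whp for all of them at once, and in particular for $P$.

In the hub regime, the lost terminals cover $H_P^{y_0}$. By Lemma 5 they number at least $(e_\rho(M,m)-Cy_0^c)L^\zeta$.

In the link regime, they are at least as numerous as the edges of $H$ between zones. Given Steps 1 and 2, that number is a sum of independent indicators. The function $\max(|x-x'|,\rho)^{-\alpha}$ varies by a factor $1+O(\delta/\rho)$ on a pair of blocks. By the definition of a good cell and Chebyshev's inequality, the number is whp at least

$$(1-C\varepsilon)(\sigma_K/\sigma)^2e_\rho(M,m)L^\zeta.$$

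Combine these bounds with (E6) and take expectations. Let $L\to\infty$, then $\varepsilon\to0$, and finally $y_0\to0$ or $K\to\infty$. ∎

## LEAST EFFORT VERSUS HUB PROTECTION

*Proof of Theorem 1.* Propositions 7 and 9 and Lemma 6 give, for $m<1<m'<M$,

$$e(M,m')\le\liminf\frac{\mathbb ED_M}{L^\zeta}\le\limsup\frac{\mathbb ED_M}{L^\zeta}\le e(M,m).\tag{E7}$$

With (E2) and (E3), this shows that $\Lambda<\infty$.

Divide the circle into $j=\lfloor n/(ML)\rfloor$ arcs of length $ML$ and one shorter arc. Since $s/n\to0$, we have $j\to\infty$. The optimal efforts on the full arcs are independent copies of $D_M$. By (E3) and Chebyshev's inequality, their sum is $j\,\mathbb ED_M+o(jL^\zeta)$ in probability.

This sum is a lower bound for $D(G_n,s)$, because a feasible set restricts to a feasible set on each arc. For an upper bound, add the effort on the shorter arc, which is negligible, and a cover of all edges between arcs. By Lemma 4 that cover has expected size at most $CM^{\zeta-1}nL^{\zeta-1}$.

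Divide by $nL^{\zeta-1}$, and use (E7) and Markov's inequality. Letting $M\to\infty$ and then $m,m'\to1$ in (E2) proves the convergence.

To see that $\Lambda>0$ in the hub regime, take any plan of capacity 1 on $[0,3]$. The set $\Omega$ of pairs in different zones has area at least 6. The functional in (E1) is at least

$$\iint_\Omega\Big(\frac{\kappa}{2\cdot3^\alpha}z(x)z(x')+\frac{c_0}6\big(z(x)^{-b}+z(x')^{-b}\big)\Big)dx\,dx'.$$

The integrand is bounded below by a positive constant, so $\Lambda\ge e(3,1)/3>0$.

In the link regime we use the fractional isoperimetric inequality (16). For $1<\alpha<2$, intervals minimize $\iint_{A\times(\mathbb R\setminus A)}|x-x'|^{-\alpha}$ among sets $A\subset\mathbb R$ of given measure. Thus, for $|A|\le1$, this integral is at least

$$\frac{2|A|^{2-\alpha}}{(\alpha-1)(2-\alpha)}\ge\frac{2|A|}{(\alpha-1)(2-\alpha)},$$

with equality throughout for unit intervals. Sum over the zones and multiply by $\kappa\sigma^2/2$. The pairs with $x'\notin[0,M]$ contribute only $O(M^{2-\alpha})=o(M)$. This gives the stated value of $\Lambda$. ∎

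*Proof of Theorem 2.* Put $K=(\log s)^{2/(2-\beta)}$, and take $s+1$ consecutive intervals of length $K^2/2$. Each contains a Poisson number of nodes with weights in $[K,2K]$, with mean of order $K^{2-\beta}=\log^2s$. Two such nodes in the same or adjacent intervals are joined with probability at least $h(1)$. Except with probability $O(se^{-c\log^2s})$, every interval contains such a node, and those in any two adjacent intervals induce a connected graph. They then form a connected set of more than $s$ nodes.

The degree of a node of weight $w\le n/2$ is Poisson with mean between $c_1w$ and $c_2w$. Since $K\ge\log^2s$, whp all nodes of this connected set have degree at most $6c_2K$. For a large constant $C$, a node of weight in $[CK,2CK]$ has degree above $6c_2K$ with probability $1-o(1)$. So whp more than $cnK^{-\beta}$ nodes outrank every node of the connected set. Protecting that many hubs leaves the set untouched. ∎

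## POLICY IMPLICATIONS AND CONCLUSIONS

Inverting Theorem 1 gives the exact law of diminishing returns. With a budget of $u$ nodes, where $n^\zeta\ll u\ll n$, the smallest achievable worst-case outbreak is

$$(1+o(1))\,\theta\,(\Lambda n/u)^{1/(1-\zeta)}$$

in probability. The fitted Internet values $\beta=1.1$ and $\alpha=1/0.69$ lie in the hub regime and give $\zeta\approx0.725$. Doubling an optimally spent budget then divides the worst outbreak by about 12.

In the range of Theorem 2, ranking systems by degree costs at least $s^{1-\zeta}/(\log s)^{O(1)}$ times the optimum. The case made in (1) for targeted protection therefore holds in this model, but degree alone is the wrong criterion. The least effort comes from dividing the network into zones and protecting the systems that link different zones.

These are asymptotic statements about a model, and they give no numerical claim about the map studied in (1). Like that study, they assume perfect protection and equal costs. Unequal costs, limited jurisdiction and the boundary case $\alpha=\beta$ are not treated. We also do not know whether equal intervals are an optimal plan in the hub regime, as they are in the link regime.
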